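\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Def}{Definition}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\hX}{\widehat X}
\newcommand{\bx}{\mathbf x}

\begin{document}
\title{On Davey-Stewartson Type Equations\\ with Lax Pairs of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify second-order Davey-Stewartson type systems with an irreducible dispersion cubic which admit a non-degenerate Lax pair, scalar or matrix, of any order. There are exactly ten. Nine were found by Huard and Novikov under the assumption that the dispersionless Lax pair is quadratic, and the tenth is absent from their list. The main step is a degree bound: for systems of any order the dispersionless Lax curve is smooth, rational and of degree at most five, while for second-order systems it is a hyperbola. Both bounds are sharp.\\

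\noindent MSC: 35Q51, 35Q55, 37K10, 14H70.\\[2mm]
\noindent Keywords: Davey-Stewartson equations, Lax pairs, Dispersive deformations, Translation surfaces.
\end{abstract}

\section{Introduction}

The subject of this paper is the classification of integrable Davey-Stewartson type systems
\begin{equation}\label{DS}
u_t=\mathcal F_1+\epsilon\mathcal F_2,\qquad v_t=\mathcal G_1+\epsilon\mathcal G_2,\qquad w_y=u_x .
\end{equation}
Here $\mathcal F_i,\mathcal G_i$ are homogeneous differential polynomials of degree $i$ in the $x,y$-derivatives of $U=(u,v,w)$, and their coefficients are arbitrary analytic functions of $U$. The parameter $\epsilon\ne0$ is scaled to $1$ wherever it is not shown. The basic example is Zakharov's system \cite{Z}
\[
u_t=2(uv)_x+u_{xx},\qquad v_t=2vv_x-2w_x-v_{xx},\qquad w_y=u_x .
\]
Two further examples are due to Mikhailov, Shabat and Yamilov \cite{MY,SY}. For recent work on related systems, which arise as symmetries of Toda type lattices, see \cite{HK}.

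The most complete classification known to us is that of Huard and Novikov \cite{HN}. They listed nine dispersionless systems with a Lax pair $F(S_x,S_y)=0$, $S_t=G(S_x,S_y)$ in which $F$ and $G$ are {\it quadratic}, and computed the dispersive terms by deforming hydrodynamic reductions as in \cite{FMN}. They left open whether Lax pairs of higher degree give further systems. They also left open the case in which the coefficient $\rho$ of $w_x$ in $\mathcal F_1$ is non-zero.

We settle both questions for systems (\ref{DS}) which have a Lax representation
\begin{equation}\label{LAB}
L\psi=0,\quad \psi_t=A\psi,\qquad L_t+LA=BL,
\end{equation}
in the sense of Manakov \cite{M}. The differential operators $L,A,B$ may have any order and any matrix size. Under the non-degeneracy conditions of Section 2, which are weaker than those placed on the dispersionless limit in \cite{HN}, there are exactly ten systems (Theorem \ref{main}), and all of them have $\rho=0$. One of them is not equivalent to any system in \cite{HN}. With $X=D_x-vD_y$ it reads
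\begin{equation}\label{new}
\begin{split}
&u_t=2(2uv-w)u_x-2uv^2u_y+2u^2Xv-X^2u+u_yXv,\\
&v_t=2(2uv-w)v_x-2uv^2v_y-2vw_x+4v^2u_x-2v^3u_y+X^2v+v_yXv,
\end{split}
\end{equation}
where $w_y=u_x$, and its Lax pair is
\[
\psi_{xy}=u\psi_x+v\psi_{yy},\qquad \psi_t=\psi_{xx}-v^2\psi_{yy}-2w\psi_x .
\]
This pair is quadratic, so the quadratic case has to be derived again. Our proofs do not rely on the lists of \cite{HN}.

The argument has three steps:
\begin{itemize}
\item We bound the degree of the dispersionless Lax pair, for evolution systems of any order (Section 2);
\item We solve the dispersionless Lax equation in the one case which remains at second order (Section 3);
\item We show that each solution has exactly one dispersive deformation (\ref{DS}) with a Lax pair, up to equivalence (Section 4).
\end{itemize}
Two older ideas are used. The parametrisation of a dispersion law by differences of points of a curve, and the study of interaction coefficients on resonance manifolds, go back to Zakharov and Schulman \cite{ZS,Sh}. The comparison of the tangent directions of generating curves comes from Lie's theory of translation surfaces, see \cite{Li}.

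\section{Lax curves. The degree bound.}

We work over $\mathbb C$, near a generic value of $U$. A {\it local function} is an analytic function of $U$ and finitely many of its $x,y$-derivatives, defined when these derivatives are small. In this section we allow systems of any order,
\begin{equation}\label{gen}
u_t=\mathcal F,\qquad v_t=\mathcal G,\qquad w_y=u_x,
\end{equation}
where $\mathcal F,\mathcal G$ are local functions which vanish for constant $U$.

Put $\bx=(x,y)$. A {\it wave} with wave vector $K=(k,l)$, $l\neq0$, and amplitude $e\in\mathbb C^2$ is the perturbation $(\delta u,\delta v)^T=e\exp(K\cdot\bx)$, $\delta w=(k/l)\delta u$ of a constant solution. The linearised system is $\dot e=M(K)e$, where $M=M_1+M_2+\dots$ is a finite sum of homogeneous terms. The second column of $M$ is polynomial, and so are $l$ times the first column and the matrix $M(0,l)$. Hence
\begin{equation}\label{Delta}
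\Delta(k,l,\omega)=l\det(\omega-M)=l\omega^2+R_1(k,l)\,\omega+R_0(k,l)
\end{equation}
is a polynomial. Its lowest homogeneous part $\Delta_3=l\det(\omega-M_1)$ defines the {\it dispersion cubic} $\mathcal D\subset\mathbb P^2$. As in \cite{HN}, we always assume that $\mathcal D$ is irreducible.

Let $L,A,B$ be square matrix differential operators in $\partial_x,\partial_y$ whose coefficients are local functions, and let $L_t+LA=BL$ hold by virtue of (\ref{gen}). Since $w_t$ is not prescribed, $L$ is taken to be free of $w$ and its derivatives. Denote by $F,G,H$ the full symbols of $L,A,B$ at constant $U$. They are matrix polynomials in $P=(p,q)$, and $FG=HF$.

\begin{Def}\label{nondeg}
The Lax pair is non-degenerate if $\det F\not\equiv0$ has an irreducible factor $\Phi(p,q;u,v)$ of multiplicity one and degree at least two, such that $(\Phi_u,\Phi_v)$ does not vanish identically on the Lax curve $C=\{\Phi=0\}$.
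\end{Def}

Some condition of this kind is needed to exclude fake pairs, such as $\psi_x=v\psi$, $\psi_t=h\psi$ for a conservation law $v_t=h_x$. A scalar pair whose symbol $F$ is irreducible, non-linear and faithful in the sense of \cite[Definition 3]{HN} is non-degenerate.

At a generic point of $C$ the matrix $\Phi F^{-1}$ is regular and has rank one. We write it as $nn^*$, with a column $n$ and a row $n^*$ which are rational on $C$. Then $Fn=0$, $n^*F=0$ and $n^*(dF)n=d\Phi$. The relation $FG=HF$ gives $Gn=sn$ and $n^*H=s^*n^*$ with scalars $s,s^*$, and its derivative gives $s^*=s$. The function $s$ is rational on $C$. Being an eigenvalue of $G$, it is bounded on bounded sets. Let $\Gamma\subset\mathbb C^3$ be the closure of its graph.

\begin{Pro}\label{dless}
Write $\Gamma$ locally as $p=p(q;u,v)$, $s=s(q;u,v,w)$. Then the dispersionless limit of the system implies
\begin{equation}\label{dLax}
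p_t-s_x+p_qs_y-s_qp_y=0,
\end{equation}
where the derivatives in $x,y,t$ are taken at fixed $q$.
\end{Pro}

\begin{proof}
Take the terms of differential degree one in the symbol of $L_t+LA-BL$ and place them between $n^*$ and $n$. The degree one parts of the coefficients of $L,A,B$ drop out because $s=s^*$. There remains
\[
n^*(F_t+F_pG_x+F_qG_y-H_pF_x-H_qF_y)n=0 .
\]
Extend $n,n^*,s$ analytically off $\Phi=0$ and write
\[
Fn=\Phi\xi,\quad n^*F=\Phi\xi^*,\quad (G-s)n=\Phi\eta,\quad n^*(H-s)=\Phi\eta^* .
\]
From $F(G-s)=(H-s)F$ we get $F\eta=(H-s)\xi$, $\xi^*(G-s)=\eta^*F$ and $\xi^*\eta=\eta^*\xi$. On $\Phi=0$ we have $n^*\xi=\xi^*n=1$ and
\begin{align*}
n^*F_pG_xn&=(\Phi_p\xi^*-n^*_pF)\big(s_xn+\Phi_x\eta-(G-s)n_x\big),\\
n^*H_pF_xn&=\big(s_pn^*+\Phi_p\eta^*-n^*_p(H-s)\big)(\Phi_x\xi-Fn_x).
\end{align*}
The difference is $\Phi_ps_x-s_p\Phi_x$, and similarly for $q,y$. Thus $\Phi_t+\Phi_ps_x-s_p\Phi_x+\Phi_qs_y-s_q\Phi_y=0$ on $C$, which is (\ref{dLax}).
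\end{proof}

Evaluating (\ref{dLax}) on waves with $k=p_ql$ we obtain
\begin{equation}\label{left}
(p_u,p_v)\,M_1(p_q,1)=s_q\,(p_u,p_v).
\end{equation}
So the tangent directions of $\Gamma$ define a non-constant map $\tau=(dp:dq:ds)$ from $\Gamma$ to $\mathcal D$. Also, $p_u$ and $p_v$ are {\it linearly independent} functions of $q$. Otherwise $M_1$ would have a constant left eigenvector, hence an eigenvalue rational in $k,l$, and $\mathcal D$ would be reducible.

The Lax pair also gives exact information on the dispersive system. Let $F'(P,K)[e]\exp(K\cdot\bx)$ be the variation of the symbol of $L$ under a wave. For points $P_i\in C$ we write $K_{ij}=P_i-P_j$ and define rows $\ell_{ij}$ by
\[
\ell_{ij}\,e=n_i^*\,F'(P_j,K_{ij})[e]\,n_j .
\]
They are rational on $C\times C$, and $\ell_{ii}=(\Phi_u,\Phi_v)\ne0$. Two waves with amplitudes $e,e'$ produce in $(\mathcal F,\mathcal G)^T$ a bilinear term, whose amplitude we denote by $W(e,e')$.

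\begin{Pro}\label{waves}
For generic $P_1,P_2,P_3\in C$,
\begin{equation}\label{two}
\ell_{12}M(K_{12})=(s_1-s_2)\ell_{12}.
\end{equation}
If $e_{ij}$ is an eigenvector of $M(K_{ij})$ with the eigenvalue $s_i-s_j$, then
\begin{equation}\label{three}
\ell_{13}W(e_{12},e_{23})=\Lambda\,(\ell_{12}e_{12})(\ell_{23}e_{23}),\qquad
\Lambda=\lim_{P\to P_2}\frac{\omega(P_1-P)+\omega'(P-P_3)-s_1+s_3}{\Phi(P)},
\end{equation}
where $\omega,\omega'$ are the branches of the eigenvalue of $M$ which continue $s_1-s_2$ and $s_2-s_3$.
\end{Pro}

\begin{proof}
We use $L(\partial_t-A)=(\partial_t-B)L$ and parameters $\alpha,\beta$ with $\alpha^2=\beta^2=0$. Add to $U$ the wave with vector $K_{12}$ and amplitude $\alpha e(t)$, where $\dot e=Me$. For $\psi=n_2\exp(P_2\cdot\bx+s_2t)$, both $L\psi$ and $(\partial_t-A)\psi$ are multiples of $\alpha\exp(P_1\cdot\bx+s_2t)$. Call the coefficients $r$ and $\tilde r$. Then
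\[
F(P_1)\tilde r=\dot r+s_2r-H(P_1)r .
\]
Hence $n_1^*r=\ell_{12}e$ satisfies $\frac{d}{dt}(n_1^*r)=(s_1-s_2)n_1^*r$, which is (\ref{two}).

Now take $P\notin C$ close to $P_2$. Add to $U$ three waves with vectors $P_1-P$, $P-P_3$, $K_{13}$ and amplitudes $\alpha e$, $\beta e'$, $\alpha\beta e''$. We choose $e,e'$ to be eigenvectors. They can be taken analytic in $P$, since the eigenvalues of $M$ are generically distinct. The system becomes
\[
\dot e=\omega e,\qquad \dot e'=\omega'e',\qquad \dot e''=M(K_{13})e''+W(e,e').
\]
The matrices $F(P)$ and $F(P_1+P_3-P)$ are invertible. So we can correct $n_3\exp(P_3\cdot\bx+s_3t)$ by terms in $\alpha$ and $\beta$ to a function $\psi$ with $L\psi=\alpha\beta\, r\exp(P_1\cdot\bx+s_3t)$. By the same invertibility $(\partial_t-A)\psi$ is also a multiple of $\alpha\beta$. As before, $\frac{d}{dt}(n_1^*r)=(s_1-s_3)n_1^*r$. Here $n_1^*r=\ell_{13}e''+Z(e,e')$ with $Z$ bilinear, so (\ref{two}) gives
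\[
\ell_{13}W(e,e')=-(\omega+\omega'-s_1+s_3)Z(e,e').
\]
For generic points $F(P_1+P_3-P_2)$ is invertible. The only term of $Z$ which is singular as $P\to P_2$ is then
\[
-n_1^*\,F'(P,P_1-P)[e]\;F(P)^{-1}\,F'(P_3,P-P_3)[e']\,n_3 .
\]
Since $\Phi F^{-1}\to n_2n_2^*$, we obtain (\ref{three}). The limit $\Lambda$ exists because its numerator vanishes on $C$.
\end{proof}

\begin{The}\label{bound}
Let a system (\ref{gen}) with an irreducible dispersion cubic have a non-degenerate Lax pair.
\begin{enumerate}
\item The affine curve $C$ is smooth and rational, and $\deg\Phi\le5$. In suitable affine coordinates $\xi,\eta$ it is the graph $\xi=R(\eta)$ of one of the functions
\[
\eta^{-1},\quad \eta^3,\quad \eta^5+\lambda\eta^3,\quad \eta^3+\eta^{-1},\quad \eta^{-3}+\lambda\eta^{-1},\quad \frac{\eta}{\eta^2-1}.
\]
\item If the system has the form (\ref{DS}), then $\Gamma$ is given by
\begin{equation}\label{hyp}
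p=a+Vq+z,\qquad s=f_0z^2+fz+gq+h,\qquad z=\frac{c}{q-b},\qquad cf_0\ne0,
\end{equation}
where $a,b,c,V$ depend on $u,v$ and $f_0,f,g,h$ depend on $u,v,w$.
\end{enumerate}
\end{The}

\begin{proof}
{\it Step 1. The dispersion surface.} The polynomial $\Delta$ is irreducible. Indeed, in any factorisation one factor has lowest part $\Delta_3$, so it is quadratic in $\omega$. The other factor divides $l$ and has a non-zero constant term. By (\ref{two}) the surface $\Sigma=\{\Delta=0\}$ contains the two-dimensional set $\Gamma-\Gamma$, and is therefore its closure. In particular $\Sigma=-\Sigma$, so $\Delta$ is odd.

Let $m$ be the degree of the difference map $\Gamma\times\Gamma\to\Sigma$. We claim that either $m=1$, or $m=2$ and $\Gamma$ is centrally symmetric. Two different local inverses give an identity $\gamma_1-\gamma_2=\gamma_3-\gamma_4$ between points of $\Gamma$, where $(\gamma_3,\gamma_4)$ is a locally invertible function of $(\gamma_1,\gamma_2)$. The four directions $\tau_i=\tau(\gamma_i)$ are tangent to $\Sigma$ at the same point. They lie on a line, which meets $\mathcal D$ in at most three points. Generically $\tau_1\ne\tau_2$ and $\tau_3\ne\tau_4$, so one of $\tau_3,\tau_4$ coincides identically with one of $\tau_1,\tau_2$.

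If $\tau_3=\tau_1$, then $\gamma_3$ depends on $\gamma_1$ only. Differentiation in $\gamma_2$ gives $\tau_4=\tau_2$, so $\gamma_4$ depends on $\gamma_2$ only. Thus $\gamma_3-\gamma_1=\gamma_4-\gamma_2$ is a non-zero constant. This is impossible, because an irreducible algebraic curve invariant under a translation is a line. The case $\tau_4=\tau_2$ is the same. In the two other cases this reasoning shows that $\gamma_3+\gamma_2=\gamma_1+\gamma_4$ is constant, so $\Gamma$ has a centre. The centre is unique, as two centres would give a translation. The claim follows.

\smallskip
{\it Step 2. Smoothness.} Since $\Delta$ is quadratic in $\omega$, the curves $C$ and $C-K$ have exactly $2m$ common points for generic $K$. The point $O=(0:0:1)$ is a smooth point of $\mathcal D$ with the tangent $l=0$. The Gauss map $(dp:dq)$ of $C$ is $\tau$ followed by the projection from $O$, so it has degree $2\deg\tau$. Moreover $\deg\tau\ge m$, because a central symmetry preserves $\tau$.

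Fix a generic $K$ and consider the polynomial equations
\[
\Phi(P)=0,\qquad \frac{\Phi(P+\delta K)-\Phi(P)}{\delta}=0 .
\]
For $\delta=0$ they have finitely many solutions. These are the $2\deg\tau$ smooth points with tangent parallel to $K$, together with the singular points of $C$. An isolated solution of two holomorphic equations in two unknowns persists under perturbation, and for small $\delta\neq0$ there are just $2m$ solutions. Hence $C$ is smooth and $\deg\tau=m$. It follows that $s$ is regular on $C$.

\smallskip
{\it Step 3. Counting poles.} Let $C$ have degree $d$, genus $g$ and $r$ places at infinity. At the $i$-th place let $d_i$ and $d_i'$ be the pole orders of generic linear forms in $p,q$ and in $p,q,s$, so that $\sum d_i=d$. The differentials of these forms have $2m$ and $3m$ zeros respectively. Therefore
\begin{equation}\label{count}
2g-2+d+r=2m,\qquad \sum_i(d_i'-d_i)=m .
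\end{equation}
For $m=1$ this gives $g=0$ and $(d,r)=(2,2)$ or $(3,1)$. For $m=2$ the only solution with $g>0$ has $(d,r)=(3,1)$. But a centrally symmetric cubic with one point at infinity has the equation $\eta^3+(\text{linear form})=0$ and is rational. So again $g=0$, and $(d,r)=(5,1)$, $(4,2)$ or $(3,3)$.

For $m=2$ place the centre at the origin, and choose a rational parameter $z$ in which the symmetry is $z\to-z$. Then $p,q,s$ are odd in $z$. By smoothness at most one of the two fixed points is the centre, so we may assume that $z=\infty$ is a place at infinity.

The case $(2,2)$ is a hyperbola. In the cases $(3,1)$ and $(5,1)$ the curve is an embedded affine line, with polynomial coordinates $\xi$ of degree $d$ and $\eta$ of smaller positive degree. The Abhyankar-Moh theorem \cite{AM} states that for a polynomial embedding $\mathbb C\to\mathbb C^2$ one of the two degrees divides the other. So $\deg\eta=1$, which gives $\eta^3$ and $\eta^5+\lambda\eta^3$. In the case $(3,3)$ the places may be taken as $\infty,\pm1$, and the coordinates span $z$ and $z/(z^2-1)$.

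In the case $(4,2)$ the places are $\infty,0$, and we may assume that the pole orders are $3,1$. One coordinate is $\eta=\lambda_1z+\lambda_2/z$. If $\lambda_1\lambda_2\ne0$, the other can be taken as $\xi=z^3+\lambda_3z$. A solution of $zz'=\lambda_2/\lambda_1$, $z^2+zz'+z'^2=-\lambda_3$ then gives a singular point of $C$. Hence $\lambda_1\lambda_2=0$, and we obtain the two remaining graphs. Part 1 is proved.

\smallskip
{\it Step 4. Second-order systems.} Now $M=M_1+M_2$. As $\Delta$ is odd, $\deg R_1\le2$ and $\deg R_0\le5$. Furthermore,
\begin{equation}\label{growth}
|\omega|\le\mathrm{const}\,(1+|l|^2)\quad\text{at the points of $\Sigma$ with $k=0$, $l\neq0$.}
\end{equation}
The places with $d_i'>d_i$ are exactly those which $\tau$ maps to $O$. At such a place $dq/dp\to0$, so $p$ has a pole of order $d_i$ and $q$ has a pole of smaller order or none. Since $\deg\tau=m$ and $O$ is smooth, there are two possibilities. Either there is one such place, with $d_i'=d_i+m$, or there are two which are exchanged by the symmetry, with $d_i=1$, $d'_i=2$. We exclude all cases but one.

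Suppose there are two places. They are $z=\pm1$ on the last curve of the list, and $q$ is proportional to $z$. Near them $p\sim c_1/(z\mp1)$ and $s\sim\pm c_2/(z\mp1)^2$. Let $z_1\to1$ and $z_2\to-1$ with $p_1=p_2$. Then $k=0$, $l$ has a non-zero limit and $\omega=s_1-s_2\to\infty$, contrary to (\ref{growth}).

Suppose there is one place and $d_i=3$ or $5$. Take a local parameter $z\to\infty$ with $p=z^{d_i}$. By part 1, $q=O(z)$. Compare the points $z$ and $\zeta z$, where $\zeta$ is a primitive $d_i$-th root of unity. Then $k=0$ and $0\ne l=O(z)$, while $\omega$ grows as $z^{d_i+m}$ because $\zeta^m\ne1$. This also contradicts (\ref{growth}).

Suppose there is one place, $d_i=1$ and $m=2$. Fix a generic $P_2$ and let $P_1$ tend to this place. Then $k\to\infty$, $l$ has a non-zero limit, and $\omega$ grows as $k^3$. The term $l\omega^2$ in (\ref{Delta}) grows as $k^6$, and the others are $O(k^5)$. This is impossible.

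Hence $m=1$ and $d_i=1$. So $C$ is a hyperbola with an asymptote $q=b$. The function $s$ has a double pole at the corresponding place and at most a simple pole at the other one. This is (\ref{hyp}).
\end{proof}

\begin{Rem}
Standard constructions from the BKP hierarchy \cite{DJKM} show that Theorem \ref{bound} is sharp. In both examples below the tangent directions of $\Gamma$ fill an irreducible cubic, which is $\mathcal D$ by (\ref{left}).

Degree five occurs. Let $R=\partial_y^5+\partial_yu\partial_y^2+v\partial_y$, $L=\partial_x-R$ and $A=(R^{7/5})_++\frac7{25}w\partial_y$. Operators of the form $(\text{self-adjoint})\circ\partial_y$ make up a Lie algebra which contains $R$ and $A$. The operator $A_x+[A,R]$ has order at most five, and its coefficient at $\partial_y^5$ is $\frac75(u_x-w_y)$. So $R_t=A_x+[A,R]$ is a system (\ref{gen}).

Part 2 fails at order three. Let $\varphi_1,\varphi_2$ solve $\varphi_t=A\varphi$ with $A=\partial_x^3+3w\partial_x$. Let $u$ be their Wronskian and let $R=\partial_x^2-u^{-1}u_x\partial_x+v$ annihilate them. Then
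\[
u_t=u_{xxx}+3\big(u(w-v)\big)_x,\qquad v_t=u(u^{-1}\beta_x)_x+\alpha v_x+2v\alpha_x,
\]
where $\alpha=u_{xx}/u-v+3w$ and $\beta=(uv)_x/u$. For $N=\varphi_2\partial_x^{-1}\varphi_{1,x}-\varphi_1\partial_x^{-1}\varphi_{2,x}$ the operators $\partial_y-N$ and $\partial_t-A$ commute when $w_y=u_x$. Thus $L=R(\partial_y-N)=R\partial_y+u\partial_x$ is a Lax operator. Its symbol $(p^2+v)q+up$ is cubic, and $\rho=3u\ne0$.
\end{Rem}

\section{Classification of dispersionless limits.}

Two systems are called {\it equivalent} if they are related by an invertible transformation
\begin{gather*}
x\to c_1x+c_2t,\quad y\to c_3y+c_4x+c_5t,\quad t\to c_6t,\\
u\to c_7u+c_8,\quad v\to\varphi(u,v),\quad w\to c_9w+c_{10}u+c_{11},
\end{gather*}
where the constants $c_i$ are such that $w_y=u_x$ is preserved. This group contains the one used in \cite{HN}. We may also shift $p,q,s$ by constants, by multiplying $\psi$ by an exponential. In this way additive constants in $V,g,a,b,h$ can be removed. We shall use the notation
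\[
X\varphi=\varphi_x-V\varphi_y,\qquad \hX\varphi=\varphi_x-(V\varphi)_y,\qquad T\varphi=\varphi_t-g\varphi_y .
\]

\begin{The}\label{dclass}
Let a dispersionless system satisfy (\ref{dLax}) with $p,s$ of the form (\ref{hyp}), and let $p_u,p_v$ be linearly independent. Up to equivalence and shifts, $f_0=1$ and $p$ is one of the ten functions in Table \ref{T1}. Up to the same transformations, $p$ determines $s$ and the system. The ten systems are pairwise inequivalent.
\end{The}

\begin{table}[h]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|c|c|c|c|}\hline
\text{Eq no}&p&V&c&\iota&\text{No in \cite{HN}}\\\hline
(\ref{S1}),\ \theta=1& v/(q-u)&0&v&0&(3.4)\\
(\ref{S1}),\ \theta=q& vq/(q-u)&0&uv&0&(3.5)\\
(\ref{S1}),\ \theta=q^2& vq^2/(q-u)&v&u^2v&0&\text{absent}\\
(\ref{S1}),\ \theta=q^2-1& v(q^2-1)/(q-u)&v&(u^2-1)v&0&(3.11)\\
(\ref{S2})& v+v/(q-u)&0&v&c&(3.6)\\
(\ref{S3})& vq+vq/(q-u)&v&uv&c&(3.10)\\
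(\ref{S4}),\ j=0& v+u/q&0&u&0&(3.3)\\
(\ref{S4}),\ j=1& v+vq+u/q&v&u&c&(3.9)\\
(\ref{S5})& u+v+vq+u/q&v&u&0&(3.8)\\
(\ref{S6})& u+vq+1/q&v&1&0&(3.7)\\\hline
\end{array}
\]
\caption{The ten families of Lax curves. The function $\iota$ is defined in the proof of Theorem \ref{dclass}.}\label{T1}
\end{table}

\begin{proof}
Substitute (\ref{hyp}) into (\ref{dLax}), using $z_q=-z^2/c$ and $Dz=(z\,Dc+z^2Db)/c$ for $D=D_x,D_y,D_t$. The result is a combination of $z^4,z^3,z^2,z,1,q$. The coefficient of $z^4$ gives $D_yf_0=0$. So $f_0$ is constant, and we scale it to $1$. The other coefficients give
\begin{align}
&(2a+2bV-f)_y=2b_x,\label{c1}\\
&b_t=2c_x+(E_1)_y,&&E_1=h+gb-2Vc-\tfrac14f^2,\label{c2}\\
&c_t=(fc)_x+(E_2)_y,&&E_2=(g-Vf)c,\label{c3}\\
&Ta=Xh,\qquad TV=Xg.\label{c4}
\end{align}
Note that an identity $D_x\varphi(u,v)=D_y\chi(u,v,w)$ forces $\varphi=\nu u+\mathrm{const}$ and $\chi=\nu w+\mathrm{const}$, with $\nu$ constant.

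\smallskip
{\it Case 1: $b$ is not constant.} By (\ref{c1}) we may take $b=u$ and $f=2(a+uV-w)$. The terms with $w_x$ in (\ref{c2}), (\ref{c3}) show that $c_v\ne0$, so we take $c=v$. Let $(Z,Y)$ be either of the pairs $(a,h)$, $(V,g)$. The coefficients of $w_x,v_x,u_x,v_y$ in $TZ=XY$ give
\begin{gather}
Y_w=-2vZ_v,\qquad Y_v=2Z_u+(fv)_vZ_v,\qquad Y_u=VY_w+E_{1,w}Z_u+(vf_u+E_{2,w})Z_v,\label{Y}\\
E_{1,v}Z_u+(E_{2,v}-g)Z_v+VY_v=0.\label{Yy}
\end{gather}
The condition $Y_{vw}=Y_{wv}$ gives $Z_{vv}=0$, and $Y_{uw}=Y_{wu}$ gives $Z_u=vZ_{uv}$. After removing constants, $Z=\zeta(u)v$. Write $a=a_1(u)v$, $V=V_1(u)v$ and $m=a_1+uV_1$. Then $E_{1,w}=-2w$ and $E_{2,w}=0$, and (\ref{Y}) amounts to
\[
Y=(\zeta'+2m\zeta)v^2-2\zeta vw+\mathrm{const},\qquad \zeta''+2m\zeta'+2V_1\zeta=0\qquad(\zeta=a_1,V_1).
\]
The last equations imply $m''=-2mm'+2V_1'$, so that $I_1=m'+m^2-2V_1$ is constant. Dropping the constants in $Y$ we find $E_1=(I_1-V_1)v^2-w^2$ and $E_2=V_1'v^3$. Now (\ref{Yy}) becomes
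\begin{equation}\label{ode}
I_1\zeta'+I_2\zeta=0,\qquad I_2=V_1'+mV_1 .
\end{equation}

Let $I_1=0$. Then (\ref{ode}) with $\zeta=V_1$ gives $I_2=0$. Put $m=\theta'/\theta$. Then $V_1=\theta_2/\theta$ with a constant $\theta_2$, and $\theta''=2\theta_2$. Thus $\theta$ is a polynomial of degree at most two. Taking $v/\theta(u)$ as the new $v$ we get $p=v\theta(q)/(q-u)$. An affine change of $q$ and $u$ and a scaling of $v$ reduce $\theta$ to $1$, $q$, $q^2$ or $q^2-1$.

Let $I_1=\lambda^2\ne0$. By (\ref{ode}), $a_1$ and $V_1$ are linearly dependent. If $V_1=0$, then $a_1$ is a non-zero constant, and a scaling gives the row (\ref{S2}). Otherwise we shift $q$ and $u$ to make $a_1=0$. Then $I_1+V_1=uI_2$, and (\ref{ode}) turns into $I_2^2=I_1V_1^2$. So $I_2=\lambda V_1$ for one choice of the sign of $\lambda$, and $V_1=\lambda^2/(\lambda u-1)$. Hence
\[
p=\frac{v}{\lambda u-1}\cdot\frac{(\lambda q-1)(\lambda q-\lambda u+1)}{q-u},
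\]
which is equivalent to the row (\ref{S3}).

\smallskip
{\it Case 2: $b$ is constant and $c$ is not.} By (\ref{c1}), shifts of $q$ and $p$ give $b=0$ and $f=2a$. By (\ref{c2}) we may take $c=u$ and $h=a^2+2uV-2w$. The terms with $w_x$ in (\ref{c3}) and in $Ta=Xh$ show that $a_v\ne0$, so we take $a=v$. The coefficients of $w_x,v_x,u_x$ in $TV=Xg$ give
\[
g_w=-2V_v,\qquad g_v=2uV_u+2V_v(uV_v+v),\qquad g_u=2vV_u+2VV_v .
\]
Cross-differentiation yields $V=jv+j'u$ with constants $j,j'$, up to an additive constant. The coefficient of $v_y$ then gives $j'(j'+j^2)=0$. If $j'=0$ we obtain the two rows (\ref{S4}). Otherwise we scale $j$ to $1$, take $v-u$ as the new $v$, and obtain the row (\ref{S5}).

\smallskip
{\it Case 3: $b$ and $c$ are constant.} We take $b=0$, $c=1$, $f=2a$, and by (\ref{c2}) $h=a^2+2V$. The functions $a,V$ are independent because $p_u,p_v$ are. Equation (\ref{c3}) reads $2a_x+(g-2aV)_y=0$. So we may take $a=u$, $V=v$, $g=2uv-2w$. This is the row (\ref{S6}).

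\smallskip
In each case $f,g,h$ have been determined up to removable constants, and (\ref{dLax}) determines the system. It remains to separate the ten cases. Put
\begin{equation}\label{kappa}
\kappa=k-Vl,\qquad \mu=-c\kappa/l .
\end{equation}
In every row $p_u/p_v=r_0z^2/(z+\iota)$, where $r_0(u,v)\ne0$ and $\iota$ is given in Table \ref{T1}. From now on we rescale the amplitude of $v$ so that $r_0=1$. For $(k,l)=(p_q,1)$ we have $\mu=z^2$ and $s_q=f\kappa+gl+2\kappa z$. Therefore (\ref{left}) gives
\begin{equation}\label{M1}
JM_1J^{-1}=f\kappa+gl+2\kappa\begin{pmatrix}0&1\\ \mu&0\end{pmatrix},\qquad J=\begin{pmatrix}1&\iota/\mu\\0&1\end{pmatrix}.
\end{equation}
In particular $\Delta_3=l(\omega-f\kappa-gl)^2+4c\kappa^3$, which is an irreducible cuspidal cubic. So the system determines $V,c,f$. An equivalence changes each of $u,V,f$ affinely and multiplies $c$ by a constant. The condition $\iota=0$ is also invariant, since it says that $M_1$ is scalar at $\kappa=0$. The columns $V,c,\iota$ of Table \ref{T1} now distinguish all rows except the first two. For these $f=-2w$ and $f=2(v-w)$, so they are inequivalent as well.
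\end{proof}

\section{Dispersive systems. The classification theorem.}

\begin{The}\label{main}
A system (\ref{DS}) with an irreducible dispersion cubic has a non-degenerate Lax pair, of any order and matrix size, if and only if it is equivalent to one of the following ten pairwise inequivalent systems. In each of them $w_y=u_x$.

For $\theta(q)=\theta_2q^2+\theta_1q+\theta_0$ equal to $1$, $q$, $q^2$ or $q^2-1$, with $V=\theta_2v$:
\begin{equation}\label{S1}
\left\{\begin{array}{l}
u_t=2(v\theta'(u)-w)u_x-vV\theta'(u)u_y+2\theta(u)Xv-\epsilon(X^2u-u_yXV)\\
v_t=2(v\theta'(u)-w)v_x-vV\theta'(u)v_y-2vw_x+4vVu_x-2vV^2u_y+\epsilon(X^2v+v_yXV).
\end{array}\right.
\end{equation}
With $V=0$ in (\ref{S2}), $V=jv$ and $j\in\{0,1\}$ in (\ref{S4}), and $V=v$ otherwise:
\begin{align}
&\left\{\begin{array}{l}
u_t=2v_x+2vv_y-2wu_x+\epsilon(2v_{xy}-u_{xx})\\
v_t=4vv_x-2(vw)_x+\epsilon v_{xx},
\end{array}\right.\label{S2}\\[1ex]
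&\left\{\begin{array}{l}
u_t=2(uv)_x+\big(u(u-1)v^2\big)_y-2wu_x+\epsilon\big((uXv)_y-\hX^2u\big)\\
v_t=gv_y+Xg,\qquad g=(2u+1)v^2-2vw+\epsilon Xv,
\end{array}\right.\label{S3}\\[1ex]
&\left\{\begin{array}{l}
u_t=j(hu)_y+\hX(2uv+\epsilon\hX u)\\
v_t=jhv_y+Xh,\qquad h=v^2+2juv-2w-\epsilon Xv,
\end{array}\right.\label{S4}\\[1ex]
&\left\{\begin{array}{l}
u_t=gu_y+X(u^2+2uv+\epsilon Xu)\\
v_t=gv_y+Xg,\qquad g=v^2+2uv-2w-\epsilon Xv,
\end{array}\right.\label{S5}\\[1ex]
&\left\{\begin{array}{l}
u_t=gu_y+X(u^2+2v-\epsilon Xu)\\
v_t=gv_y+Xg,\qquad g=2uv-2w+\epsilon Xv.
\end{array}\right.\label{S6}
\end{align}
Each of them has $\rho=0$ and a scalar Lax pair of order two.
\end{The}

The correspondence with \cite{HN} is shown in Table \ref{T1}. The case $\theta=q^2$ is system (\ref{new}). It is the limit of system (3.11) of \cite{HN} as the parameter $h$ there tends to infinity with $hv$ fixed. By Theorem \ref{dclass} it is not equivalent to that system for any value of $h$.

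We first construct the Lax pairs and then prove that the list is complete.

\subsection{Construction of Lax pairs}

For (\ref{S1}) take
\[
L=(\partial_y-u)\partial_x-v\theta(\partial_y),\qquad A=\partial_x^2-2w\partial_x+r\theta(\partial_y),\qquad r=-vV .
\]
We compute modulo $L\psi=0$ and its $x,y$-derivatives. The functions $\xi=\psi_x$ and $\eta=\theta(\partial_y)\psi$ satisfy
\[
\xi_y=u\xi+v\eta,\qquad \eta_x=V\eta_y+m_1\xi+m_2\eta,
\]
where $m_1=\theta(u)+\theta_2u_y$ and $m_2=uV+V_y+\theta_1v$. It follows that
\begin{gather*}
L\xi=u_x\xi+v_x\eta,\qquad L\xi_x=2u_x\xi_x+2v_x\eta_x+u_{xx}\xi+v_{xx}\eta,\\
L\eta=2V_y\eta_y+m_{1,y}\xi+(2Vu_y+V_{yy}+\theta_1v_y)\eta .
\end{gather*}
For any function $\varphi$ we have
\[
[L,\varphi]=\varphi_y\partial_x+(\varphi_x-2V\varphi_y)\partial_y+\varphi_{xy}-u\varphi_x-V\varphi_{yy}-\theta_1v\varphi_y .
\]
The compatibility condition is $u_t\xi+v_t\eta=L(\xi_x-2w\xi+r\eta)$. On the right the terms with $\xi_x$ and $\eta_y$ cancel, and we are left with
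\begin{align*}
u_t&=-u_{xx}+2Vu_{xy}+2m_1v_x+2(v\theta'(u)-w)u_x+(rm_1)_y,\\
v_t&=v_{xx}+2m_2v_x-2(vw)_x+4vVu_x+r(2Vu_y+V_{yy}+\theta_1v_y)\\
&\qquad+(uV+V_y)r_y+r_{xy}-ur_x-Vr_{yy}.
\end{align*}
Expanding these gives (\ref{S1}).

For the other systems we use the general second-order linear problem (compare \cite{DG} for $V=0$)
\begin{equation}\label{genlax}
L=\cY\cX-c,\quad A=\cX^2+f\cX+g\partial_y+h,\qquad \cX=\partial_x-V\partial_y-a,\quad \cY=\partial_y-b .
\end{equation}
Here $[\cY,\cX]=-V_y\cY-\nu$, with $\nu=(a+bV)_y-b_x$. This gives $L\cX=(\cX-V_y)L-\nu\cX+\hX c$. Using this identity, we find that modulo left multiples of $L$
\begin{equation}\label{rem}
\begin{split}
L(\partial_t-A)\equiv{}&\cY\circ\big((TV-Xg)\partial_y+Ta-Xh\big)+(2\nu-f_y)\cX^2\\
&+\big(b_t-(h+gb+Xf)_y-2\hX c+\hX\nu+f\nu\big)\cX+c_t-(gc)_y-\hX(fc+\hX c).
\end{split}
\end{equation}
Since $\hX(f_y)=(Xf)_y$, the pair is compatible if (\ref{c1}) and (\ref{c4}) hold together with
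\begin{align}
b_t&=2\hX c+\big(h+gb-\tfrac14f^2+\tfrac12Xf\big)_y,\label{q2}\\
c_t&=(gc)_y+\hX(fc+\hX c).\label{q3}
\end{align}
We choose the coefficients as in Table \ref{T2}.

\begin{table}[h]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|l|}\hline
\text{Eq no}&b&V&a&c&f&g,\ h\\\hline
(\ref{S2})&u&0&v&v&2(v-w)&g=0,\ \ h=fv+v_x\\
(\ref{S3})&u&v&v&uv-v_y&2(uv+v-w)&h=g\\
(\ref{S4})&0&jv&v&u&2v&g=jh\\
(\ref{S5})&0&v&u+v&u-u_y&2(u+v)&h=g+u^2+2uv+Xu\\
(\ref{S6})&0&v&u&1&2u&h=u^2+2v-Xu\\\hline
\end{array}
\]
\caption{Coefficients of the Lax pairs (\ref{genlax}). The remaining function $g$ or $h$ is as in Theorem \ref{main}.}\label{T2}
\end{table}

Equation (\ref{c1}) holds in every row. In the first three rows (\ref{c4}) reduces to the equation for $v_t$, and the equation for $u_t$ is (\ref{q2}) if $b=u$ and (\ref{q3}) if $b=0$. In the last two rows (\ref{c4}) is the whole system. In the three rows with $b=0$, equation (\ref{q2}) is an identity. Equation (\ref{q3}) repeats the equation for $v_t$ in the row (\ref{S2}) and is an identity in the row (\ref{S6}). In the rows (\ref{S3}) and (\ref{S5}) both $L$ and $A$ annihilate the function $1$ and $\exp(-y)$ respectively. So does the right-hand side of (\ref{rem}), and hence (\ref{q3}) follows from the other conditions.

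All these pairs are non-degenerate. Their curves are those of Table \ref{T1}, with $f_0=1$. By Theorem \ref{dclass} and its proof, the ten systems are inequivalent and have irreducible dispersion cubics.

\subsection{Uniqueness of dispersive deformations}

Suppose that a system (\ref{DS}) has a non-degenerate Lax pair. By Theorem \ref{bound}, Proposition \ref{dless} and Theorem \ref{dclass}, after an equivalence it has the same family of curves $\Gamma$ as one of the ten systems. The next proposition therefore completes the proof of Theorem \ref{main}.

\begin{Pro}
Let two systems (\ref{DS}) have non-degenerate Lax pairs with the same family $\Gamma$, in one of the normal forms of Theorem \ref{dclass}. Then they coincide up to the sign of $\epsilon$.
\end{Pro}

\begin{proof}
{\it Step 1. Terms linear in derivatives.} For two points $z_1,z_2$ of $C$ and the wave vector $K_{12}$, the quantities (\ref{kappa}) are $\kappa=z_1-z_2$ and $\mu=z_1z_2$. Also $s_1-s_2=f\kappa+gl+\kappa(z_1+z_2)$. The pair $(-z_2,-z_1)$ gives the same wave vector. By (\ref{two}) the eigenvalues of $M$ are
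\begin{equation}\label{omega}
\omega=f\kappa+gl\pm\kappa\sqrt{\kappa^2+4\mu}.
\end{equation}
So $M_2$ is traceless. Write
\[
M_2=\begin{pmatrix}\alpha_1&\alpha_2\\ \alpha_3&-\alpha_1\end{pmatrix},\qquad
JM_2J^{-1}=\begin{pmatrix}\beta_1&\beta_2\\ \alpha_3&-\beta_1\end{pmatrix},
\]
where $\alpha_1,\alpha_2$ are quadratic forms in $\kappa,l$, the product $l\alpha_3$ is a cubic form, and
\[
\beta_1=\alpha_1+\iota\alpha_3/\mu,\qquad \beta_2=\alpha_2-2\iota\alpha_1/\mu-\iota^2\alpha_3/\mu^2 .
\]
Comparing determinants by means of (\ref{M1}) and (\ref{omega}), we get
\[
\alpha_3=-\mu\beta_2,\qquad \beta_1^2+c\kappa\beta_2^2/l=\kappa^4 .
\]
The first relation reads $(\mu-\iota^2)\alpha_3=\mu(2\iota\alpha_1-\mu\alpha_2)$. Whether or not $\iota$ vanishes, it shows that $\alpha_3=0$ at $\kappa=0$. Hence $\beta_2=-\alpha_3/\mu$ and $\beta_1$ are quadratic forms. The second relation now shows that $l$ divides $\beta_2$ and that $\kappa$ divides $\beta_1$ and $\beta_2$. With $\beta_2=\lambda\kappa l$ it becomes $(\beta_1/\kappa)^2=\kappa(\kappa-c\lambda^2l)$. Therefore $\beta_2=\alpha_3=0$ and $\beta_1=\pm\kappa^2$.

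The sign can be changed without changing $\Gamma$. Indeed, the formal adjoints $(L^\dagger,-B^\dagger,-A^\dagger)$ satisfy (\ref{LAB}) for the same system, and their curve is $-\Gamma$. The reflection $(x,y,t)\to-(x,y,t)$ then restores $\Gamma$ and reverses the sign of $\epsilon$. So we may assume $\beta_1=\kappa^2$ for both systems. They now have the same matrix $M$ at every $U$. Their right-hand sides differ by a pair $Q=(Q^1,Q^2)^T$ of quadratic forms in $u_x,u_y,v_x,v_y,w_x$. The left and right eigenvectors of $M(K_{12})$ for the eigenvalue $s_1-s_2$ are
\[
\ell^0_{12}=(z_1,1)J=(z_1,\,1+\iota/z_2),\qquad e_{12}=J^{-1}(1,z_2)^T,\qquad \ell^0_{12}e_{12}=z_1+z_2 .
\]

{\it Step 2. The resonant interaction.} For both pairs we normalise $\Phi=(q-b)(p-a-Vq)-c$. For either pair $\ell_{ij}=\chi(z_i,z_j)\ell_{ij}^0$, with a rational function $\chi$. Since $\ell_{ii}=(\Phi_u,\Phi_v)$, the restriction $\chi(z,z)$ is generically finite and non-zero, and it is the same for both pairs.

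At fixed $\kappa$, formula (\ref{omega}) gives $\partial\omega/\partial l=g+2z_1^2z_2^2/\big(c(z_1+z_2)\big)$. Letting $P\to P_2$ with $p-Vq$ fixed, we find
\[
\Lambda=\frac{2z_2}{c}\Big(\frac{z_3^2}{z_2+z_3}-\frac{z_1^2}{z_1+z_2}\Big).
\]
So (\ref{three}) takes the form
\begin{equation}\label{vertex}
\ell^0_{13}W(e_{12},e_{23})=\frac{2z_2}{c}(z_3-z_1)(z_1z_2+z_2z_3+z_3z_1)\,\frac{\chi(z_1,z_2)\chi(z_2,z_3)}{\chi(z_1,z_3)} .
\end{equation}
The left-hand side is a Laurent polynomial in $z_1,z_2,z_3$, because for each wave so are $k$, $l$, $k/l=V-\mu/c$ and $J^{\pm1}$.

Suppose that $\chi$, written in lowest terms, has an irreducible factor $\varphi$ which involves both arguments. It is not their difference, since $\chi(z,z)$ is finite and non-zero. If $\varphi$ is in the numerator, the right-hand side of (\ref{vertex}) has a pole along $\varphi(z_1,z_3)=0$. If it is in the denominator, there is a pole along $\varphi(z_1,z_2)=0$. Nothing cancels these poles, because $z_1z_2+z_2z_3+z_3z_1$ is irreducible and involves all three variables. This contradiction shows that $\chi(z_1,z_2)=\chi_1(z_1)\chi_2(z_2)$. The last fraction in (\ref{vertex}) is then $\chi(z_2,z_2)$. Thus the left-hand side of (\ref{vertex}) is the same for both systems.

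\smallskip
{\it Step 3. Terms quadratic in derivatives.} Take $z=z_2$, $\mu=z_1z_2$ and $\mu'=z_2z_3$ as independent variables. For the wave $e_{12}$ the amplitude of $(u_x,u_y,v_x,v_y,w_x)^T$ is $l\,Y(\mu)(1,z)^T$, where the $5\times2$ matrix $Y$ depends on the wave only through $\mu$. For $e_{23}$ it is a multiple of $Y(\mu')(1,\mu'/z)^T$. Regard $Q^i$ as a symmetric matrix, and let $Q^i_{ab}(\mu,\mu')$ be the entries of $Y(\mu)^TQ^iY(\mu')$. They satisfy $Q^i_{ab}(\mu,\mu')=Q^i_{ba}(\mu',\mu)$. By Step 2,
\[
\frac\mu z\,\widehat Q^1+\Big(1+\frac{\iota z}{\mu'}\Big)\widehat Q^2=0,\qquad
\widehat Q^i=\frac{\mu'}{z}Q^i_{12}+Q^i_{11}+\mu'Q^i_{22}+zQ^i_{21}.
\]
The coefficient of $z^{-2}$ gives $Q^1_{12}=0$, and so $Q^1_{21}=0$. The coefficient of $z^2$ (or of $z$, if $\iota=0$) gives $Q^2_{21}=0$, and so $Q^2_{12}=0$. Both $\widehat Q^i$ are now independent of $z$, and hence vanish. Thus $Q^i_{11}+\mu'Q^i_{22}=0$, and by symmetry $Q^i_{11}+\mu Q^i_{22}=0$. So all $Q^i_{ab}$ vanish. The vectors $(k,l,0,0,k^2/l)$ and $(0,0,k,l,0)$ span $\mathbb C^5$ as $K$ varies, and therefore so do the columns of the matrices $Y(\mu)$. It follows that $Q=0$.
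\end{proof}

\section{Conclusion}

We have classified the second-order Davey-Stewartson type systems with an irreducible dispersion cubic and a non-degenerate Lax pair, with no bound on the order or the size of the Lax operators. Operators of higher order and matrix operators produce nothing beyond the ten systems of Theorem \ref{main}, and $\rho\ne0$ first occurs at order three.

Integrability has been understood throughout as the existence of a Lax pair. We have not proved that deformability of hydrodynamic reductions implies the existence of such a pair, which is the premise from which \cite{HN} starts. For systems of higher order, Theorem \ref{bound} reduces the classification to six types of Lax curves, and it would be natural to complete it for each of them.

\begin{thebibliography}{99}

\bibitem{HN} B. Huard, V.S. Novikov, On classification of integrable Davey-Stewartson type equations, J. Phys. A {\bf 46}, 275202 (2013); arXiv:1302.7006. Equation numbers refer to the arXiv version.

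\bibitem{FMN} E.V. Ferapontov, A. Moro, V.S. Novikov, Integrable equations in $2+1$ dimensions: deformations of dispersionless limits, J. Phys. A {\bf 42}, 345205 (2009).

\bibitem{Z} V.E. Zakharov, Dispersionless limit of integrable systems in $2+1$ dimensions, in: Singular Limits of Dispersive Waves, Plenum, New York, 165--174 (1994).

\bibitem{MY} A.V. Mikhailov, R.I. Yamilov, On integrable two-dimensional generalizations of nonlinear Schr\"odinger type equations, Phys. Lett. A {\bf 230}, 295--300 (1997).

\bibitem{SY} A.B. Shabat, R.I. Yamilov, To a transformation theory of two-dimensional integrable systems, Phys. Lett. A {\bf 227}, 15--23 (1997).

\bibitem{HK} I.T. Habibullin, A.R. Khakimova, Higher symmetries of the lattices in 3D, arXiv:2412.02221.

\bibitem{M} S.V. Manakov, The method of the inverse scattering problem and two-dimensional evolution equations, Uspekhi Mat. Nauk {\bf 31}, no. 5, 245--246 (1976).

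\bibitem{ZS} V.E. Zakharov, E.I. Schulman, Degenerative dispersion laws, motion invariants and kinetic equations, Physica D {\bf 1}, 192--202 (1980).

\bibitem{Sh} E.I. Shul'man, On the integrability of equations of Davey-Stewartson type, Theor. Math. Phys. {\bf 56}, 720--724 (1983).

\bibitem{Li} J.B. Little, Translation manifolds and the converse of Abel's theorem, Compositio Math. {\bf 49}, 147--171 (1983).

\bibitem{AM} S.S. Abhyankar, T.T. Moh, Embeddings of the line in the plane, J. Reine Angew. Math. {\bf 276}, 148--166 (1975).

\bibitem{DJKM} E. Date, M. Jimbo, M. Kashiwara, T. Miwa, Transformation groups for soliton equations IV. A new hierarchy of soliton equations of KP-type, Physica D {\bf 4}, 343--365 (1982).

\bibitem{DG} V.G. Dubrovsky, A.V. Gramolin, Gauge-invariant description of some $(2+1)$-dimensional integrable nonlinear evolution equations, arXiv:0802.2334.

\end{thebibliography}
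\end{document}
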